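\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\text{d}}
\newcommand{\ee}{\text{e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{frontmatter}

\title{Dynamical correlations between eigenvalues of large random matrices for an arbitrary polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time dependence of eigenvalue correlations for a large random matrix performing Dyson Brownian motion in equilibrium, for every confining polynomial potential and every $\beta>0$. The spectrum may have several cuts and may be critical. Transport of the static correlations along complex characteristics, recently proposed as the answer, misses a memory term whenever the potential is not quadratic. We compute this term from the characteristics that come in from infinity. We then classify the long-time decay: it is exponential, algebraic or inverse logarithmic, with explicit universal amplitudes in the last two cases.
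\end{abstract}

\begin{keyword}
random matrices \sep Dyson Brownian motion \sep hydrodynamics \sep critical slowing down
\end{keyword}
\end{frontmatter}

\section{Eigenvalue correlations at unequal times}\label{sec:intro}

The eigenvalues of an invariant random matrix form a gas of logarithmically repelling charges in a potential $V$. When this gas fills a single interval $[-a,a]$, its smoothed density correlations depend on $V$ only through $a$~\cite{AJM,BZ,Bee}. Dyson~\cite{Dyson} gave the gas a reversible dynamics, so one can ask how much of this universality remains at unequal times.

We take for $V$ any real polynomial of even degree $n\geq4$, with $V'(z)=v_0z^{n-1}+\ldots$ and $v_0>0$. Let $\mu$ be the equilibrium density, $S$ its support, and
\begin{equation}
G(z)=\int\frac{\mu(x)\,\dd x}{z-x},\qquad y(z)=V'(z)-G(z).
\end{equation}
A test function is a smooth function on $\mathbb{R}$, analytic near $S$, whose derivatives grow at most polynomially. Polynomials and $f_z(x)=1/(z-x)$, $z\notin\mathbb{R}$, are examples. With $X_f=\sum_{i=1}^Nf(\lambda_i)$ we study, in equilibrium and for $t\geq0$,
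\begin{equation}
C^N_{fg}(t)=\beta\big[\langle X_f(t)X_g(0)\rangle-\langle X_f\rangle\langle X_g\rangle\big].
\end{equation}
An index $x$ stands for the function $f(x)=x$, that is, for the trace of the matrix.

For even one-cut potentials, Mallick, T\'ellez and van Wijland~\cite{MTW} proposed that the limit $\gamma(z,z';t)$ of the resolvent correlation $C^N_{f_zf_{z'}}(t)$ equals
\begin{equation}\label{eq:MTW}
\frac{y(\zeta(t))}{y(z)}\,\gamma(\zeta(t),z';0),\qquad\text{where}\quad\dot\zeta=y(\zeta),\quad\zeta(0)=z.
\end{equation}
We shall see that Eq.~\eqref{eq:MTW}, which is exact for a quadratic potential, lacks a term for every $n\geq4$. We find that term, and we remove the restrictions on the potential. There are three results, valid for all such $V$ and all $\beta>0$.

\paragraph{The large $N$ limit} Uniformly on bounded time intervals,
\begin{equation}\label{eq:res1}
\lim_{N\to\infty}\big[C^N_{fg}(t)-C^N_{fg}(0)\big]=C_{fg}(t)-C_{fg}(0),
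\end{equation}
where $C_{fg}(t)$, defined in Eq.~\eqref{eq:defC}, is independent of $\beta$ and tends to zero as $t\to\infty$. Its initial value is $C_{fg}(0)=\int f'w_g\,\dd x$. Here $w_g$ is the continuous function that vanishes off $S$ and solves
\begin{equation}\label{eq:wg}
\p_x\,\mathcal{P}\!\!\int\frac{w_g(x')\,\dd x'}{x-x'}=g'(x)\quad\text{inside }S.
\end{equation}
It depends on $V$ only through $S$. For regular one-cut potentials, $C^N_{fg}(t)$ itself converges to $C_{fg}(t)$ for resolvents and polynomials.

\paragraph{The exact solution} Put $m=n-2$. Exactly $m$ solutions $\zeta_1,\ldots,\zeta_m$ of $\dot\zeta=y(\zeta)$ start from infinity at $t=0$. For a solution with lifetime $T\leq\infty$ write
\begin{equation}\label{eq:I}
I[F]=\int_0^T\ee^{-st}F(\zeta(t))\,\dd t,
\end{equation}
with an index $z$ if it starts from $z$ and an index $j$ if it is $\zeta_j$. Let $W_g(z)=\int w_g(x)\,\dd x/(z-x)$, and let $A$ be the $m\times m$ matrix $A_{jk}=I_j[\zeta^k]$, $0\leq k<m$. For $z\notin\mathbb{R}$ and all sufficiently large $s$,
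\begin{equation}\label{eq:res2}
\int_0^\infty\ee^{-st}C_{f_zg}(t)\,\dd t=-\p_z\Big(I_z[W_g]-\sum_{j,k}I_z[\zeta^k]\,(A^{-1})_{kj}\,I_j[W_g]\Big).
\end{equation}
The choice $g=f_{z'}$ determines $\gamma(z,z';t)$. Equation~\eqref{eq:MTW} corresponds to the first term alone.

\paragraph{The long-time decay} The density may vanish as $|x-x_j|^{2k_j}$ at interior points $x_j$ of $S$. It may also vanish as $\pi\mu\simeq h_j|x-e_j|^{2k_j+1/2}$, with $k_j\geq1$, at edges $e_j$. We call such points singular, of order $k_j$. If there is none, $C_{fg}$ decays exponentially. If there are singular interior points, then as $t\to\infty$
\begin{equation}\label{eq:reslog}
C_{fg}(t)=\frac{\pi^2}{\ln t}\Big[\sum_j(2k_j-1)\,w_f(x_j)\,w_g(x_j)+o(1)\Big].
\end{equation}
If all singular points are edges, let $k$ be their highest order and $\delta=1/(4k-1)$. Then
\begin{equation}\label{eq:respow}
C_{fg}(t)=\frac{\pi^2}{4}\,\frac{\Gamma(1+2\delta)}{\Gamma(1+\delta)^2}\sum_{j:\,k_j=k}\kappa_j(f)\,\kappa_j(g)\Big(\frac{2\delta}{h_jt}\Big)^{2\delta}+o(t^{-2\delta}),
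\end{equation}
where $w_f\simeq\kappa_j(f)|x-e_j|^{1/2}$ near $e_j$ and $\Gamma$ is Euler's function. These tails depend on $V$ only through $S$ and the local form of $\mu$ at its singular points.

Section~\ref{sec:soa} fixes the model and reviews earlier work. Section~\ref{sec:hydro} proves Eq.~\eqref{eq:res1} and derives an evolution equation in the complex plane, which Section~\ref{sec:char} solves. Section~\ref{sec:quartic} works out the quartic potential, and Section~\ref{sec:long} establishes the long-time laws. Two computations are placed in the appendices.

\section{Model and earlier work}\label{sec:soa}

\subsection{Statics: one cut, several cuts and singular points}

The equilibrium weight is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\ee^{-\beta NV(\lambda_i)}$. We use two standard facts about it.

First, $\hat\mu=N^{-1}\sum_i\delta_{\lambda_i}$ converges weakly in probability to $\mu$~\cite[Theorem 2.6.1]{AGZ}, and $\mathcal{P}\!\int\mu(x')\,\dd x'/(x-x')=V'(x)$ on $S$.

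Second, $S$ is a union of finitely many intervals, say $\ell$. If $\sigma$ is the monic polynomial whose roots are their $2\ell$ endpoints, then $y=Q\sqrt\sigma$ with $Q$ a polynomial, and $\pi\mu=|Q|\sqrt{|\sigma|}$ on $S$. The zeros of $Q$ on $S$ have even order~\cite{DKM,KM}. They are the singular points described above.

We call $V$ regular one-cut if $\ell=1$, there is no singular point, and $V(x)-\int\ln|x-x'|\,\mu(x')\,\dd x'$ attains its minimum only on $S$. In that case the static covariances of resolvents and polynomials converge to the universal expression of~\cite{AJM,BZ,Bee}; see~\cite{Joh,BG} for proofs. For $S=[-a,a]$, $z=a\cosh\chi$ and $z'=a\cosh\chi'$ it reads
\begin{equation}\label{eq:BZ}
\gamma(z,z';0)=\frac{1}{2a^2\sinh\chi\,\sinh\chi'\,\sinh^2\frac{\chi+\chi'}{2}}.
\end{equation}
With several cuts, fluctuations of the filling numbers add a term that in general oscillates with $N$~\cite{BDE,Shch}. This is why Eq.~\eqref{eq:res1} is written as a difference. In the presence of singular points, the static central limit theorem of~\cite{BLS} holds for test functions obeying linear constraints. We impose no such constraint.

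\subsection{Dynamics: the generator and its linearization}

The eigenvalues follow
\begin{equation}
\dd\lambda_i=\Big[-V'(\lambda_i)+\frac1N\sum_{j\neq i}\frac1{\lambda_i-\lambda_j}\Big]\dd t+\sqrt{\frac2{\beta N}}\,\dd B_i,
\end{equation}
with independent Brownian motions $B_i$ and the same unit of time as in~\cite{MTW}. Write the generator as $-\cL_N$. It preserves the space of smooth symmetric functions with polynomially bounded derivatives, and on this space
\begin{equation}\label{eq:dirichlet}
\langle F\,\cL_NF\rangle=\frac1{\beta N}\sum_i\langle(\p_iF)^2\rangle .
\end{equation}
For $\beta<1$ collisions are taken to be reflecting, which means that the dynamics is defined by the closure of this form. In all cases $\cL_N$ is nonnegative and self-adjoint.

The linearized hydrodynamics of this process was used for parametric level correlations in~\cite{BR}. Its Gaussian fluctuations were obtained rigorously for quadratic $V$ in~\cite{Isr,Ben}. Unterberger~\cite{U1,U2} treated convex potentials with $\beta>1$, and derived a covariance kernel from a transport equation along characteristics. Huang and Landon~\cite{HL} treated general potentials at short times.

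Lambert, Ledoux and Webb~\cite{LLW} showed that, in the off-critical one-cut case, the linearized operator is self-adjoint with discrete spectrum and provides approximate eigenfunctions of $\cL_N$. We borrow this idea. Their error terms are controlled by eigenvalue rigidity. We measure the errors in the norm~\eqref{eq:dirichlet} instead, where the law of large numbers is enough.

\section{Linearized hydrodynamics for the resolvent}\label{sec:hydro}

All statements are bilinear in $f$ and $g$, so we may take them real whenever convenient. The letter $K$ denotes constants.

\subsection{The relaxation operator}

Let $|\p|=\sqrt{-\p_x^2}$ and
\begin{equation}
\cD(w)=\frac12\iint\Big(\frac{w(x)-w(x')}{x-x'}\Big)^2\dd x\,\dd x'=\pi\int w\,|\p|w\,\dd x .
\end{equation}
We use the same letter for the associated bilinear form. Recall that $\cD(w)/\pi$ is the least Dirichlet integral among extensions of $w$ to the upper half-plane. The functions that vanish off $S$ and have $\cD(w)<\infty$ form a Hilbert space $\cH$, compactly embedded in $L^p(S)$ for every $p<\infty$. Equation~\eqref{eq:wg} means that
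\begin{equation}\label{eq:wgweak}
\cD(w_g,w)=\int g'w\,\dd x\qquad\text{for all }w\in\cH .
\end{equation}
\ref{app:static} gives $w_g$ explicitly, shows that $w_g/\sqrt{|\sigma|}$ is analytic on $S$, and recovers Eq.~\eqref{eq:BZ}.

Write $(u,v)=\int uv\,\mu\,\dd x$. Let $H$ be the nonnegative self-adjoint operator in $L^2(\mu)$ associated with the closed form $\cD(\mu u)$, on the domain $\mu u\in\cH$. For smooth $u$ we have $(\mu u)'\in L^{3/2}$. Hence $\pi|\p|(\mu u)=\p_x\mathcal{P}\!\int\mu u\,\dd x'/(x-x')$ is in $L^{3/2}$ as well, and can be paired with any $w\in\cH$. The equilibrium condition then shows that $u$ is in the domain of $H$, with
\begin{equation}\label{eq:H}
Hu=\p_x\Big[V'u-\int\frac{u(x)-u(x')}{x-x'}\,\mu(x')\,\dd x'\Big],\qquad\cD(\mu u,w)=\int w\,Hu\,\dd x .
\end{equation}
We define
\begin{equation}\label{eq:defC}
C_{fg}(t)=\int f'(x)\,w(x,t)\,\dd x,\qquad w(\cdot,t)=w_g-\mu\int_0^t\ee^{-rH}g'\,\dd r .
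\end{equation}

We shall need the fact that \emph{polynomials are a core for $H$}. Let $p_k$ be the orthonormal polynomials of $\mu$. By Eq.~\eqref{eq:H}, $H$ raises the degree by at most $m$. By symmetry, $(p_l,Hp_k)=0$ for $|l-k|>m$. If $r_1,\ldots,r_k$ are the zeros of $p_k$, then $p_k'=\sum_jp_k/(x-r_j)$, and therefore
\begin{equation}
Hp_k=\Big[V''(x)+\sum_{j=1}^k\frac{V'(x)-V'(r_j)}{x-r_j}\Big]p_k+(\text{a polynomial of degree}<k).
\end{equation}
The $r_j$ lie in the convex hull of $S$, so the bracket is bounded by $K(k+1)$ on $S$. Thus $|(p_l,Hp_k)|\leq K(k+1)$ for $l\geq k$, and by symmetry for $l<k$. The band structure gives $\|Hu\|\leq K(1+\deg u)\|u\|$ for every polynomial $u$. Iterating, $\|H^ju\|\leq K_u^j\,j!\,\|u\|$. Polynomials are therefore a dense invariant set of analytic vectors, and Nelson's theorem~\cite[Theorem X.39]{RS} shows that they are a core.

\subsection{The large $N$ limit}

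We first strengthen the law of large numbers. The identity $\langle\cL_NX_f\rangle=0$ with $f'=x^{2k+1}$, together with H\"older's inequality, gives
\begin{equation}
\Big\langle\int V'(x)\,x^{2k+1}\,\dd\hat\mu\Big\rangle\leq K_k\Big\langle\int x^{2k}\,\dd\hat\mu\Big\rangle .
\end{equation}
Since $xV'(x)\to+\infty$, each $\langle\int x^{2k}\dd\hat\mu\rangle$ is bounded in $N$. By uniform integrability, $\int F\,\dd\hat\mu\to\int F\mu\,\dd x$ in every $L^p$, $p<\infty$, for every continuous $F$ of polynomial growth.

For $u=f'$ set $J_Nu=\sqrt\beta\,\cL_N^{1/2}X_f$. Equation~\eqref{eq:dirichlet} gives
\begin{equation}\label{eq:isom}
\langle(J_Nu)^2\rangle=\Big\langle\int u^2\,\dd\hat\mu\Big\rangle\longrightarrow(u,u).
\end{equation}
Now let $u$ be a polynomial. Symmetrizing the interaction term and differentiating, we find
\begin{equation}
\p_i\cL_NX_f=\p_x\Big[V'u-\int\frac{u(x)-u(x')}{x-x'}\,\dd\hat\mu(x')+\frac1N\Big(\frac12-\frac1\beta\Big)u'\Big]_{x=\lambda_i}.
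\end{equation}
This equals $(Hu)(\lambda_i)+\epsilon_N(\lambda_i)$, where $\epsilon_N$ is a polynomial of fixed degree whose random coefficients tend to zero in every $L^p$. Using Eq.~\eqref{eq:dirichlet} again,
\begin{equation}\label{eq:intertwine}
\big\langle(\cL_NJ_Nu-J_NHu)^2\big\rangle=\Big\langle\int\epsilon_N^2\,\dd\hat\mu\Big\rangle\longrightarrow0 .
\end{equation}

We conclude by the Trotter--Kato argument. Fix $s>0$ and put $v=(s+H)u$. Since $\|(s+\cL_N)^{-1}\|\leq1/s$, Eq.~\eqref{eq:intertwine} shows that $(s+\cL_N)^{-1}J_Nv-J_Nu\to0$ in mean square. With Eq.~\eqref{eq:isom} this gives
\begin{equation}\label{eq:resolvconv}
\big\langle J_Nv\,(s+\cL_N)^{-1}J_Nv\big\rangle\longrightarrow\big(v,(s+H)^{-1}v\big).
\end{equation}
Such $v$ are dense in $L^2(\mu)$, because polynomials are a core. By Eq.~\eqref{eq:isom} and the same resolvent bound, Eq.~\eqref{eq:resolvconv} extends to $v=f'$ for any test function $f$.

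Let $\Lambda_N$ be the spectral measure of $\cL_N$ for the vector $J_Nf'$, and $\Lambda$ that of $H$ for $f'$. Their Stieltjes transforms and total masses converge, so $\Lambda_N\to\Lambda$ weakly. Hence
\begin{equation}
C^N_{ff}(0)-C^N_{ff}(t)=\int\frac{1-\ee^{-\omega t}}\omega\,\dd\Lambda_N\longrightarrow\int\frac{1-\ee^{-\omega t}}\omega\,\dd\Lambda=C_{ff}(0)-C_{ff}(t).
\end{equation}
The integrand is $1$-Lipschitz in $t$, so the convergence is locally uniform. Polarization proves Eq.~\eqref{eq:res1}.

For a regular one-cut potential, the static theorem quoted in Section~\ref{sec:soa} then gives $C^N_{fg}(t)\to C_{fg}(t)$. This convergence is uniform on $[0,\infty)$. Indeed $C^N_{ff}$ is nonnegative and nonincreasing, and Section~\ref{sec:long} shows that $C_{ff}(\infty)=0$.

\subsection{The equation in the complex plane}

Let $\Psi(z,t)=\int w(x,t)\,\dd x/(z-x)$, so that $\Psi(z,0)=W_g(z)$ and $C_{f_zg}(t)=-\p_z\Psi$. Equations~\eqref{eq:wgweak}--\eqref{eq:defC} give
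\begin{equation}
-\p_t\Psi=(f_z,\ee^{-tH}g')=\cD\big(\mu f_z,w(\cdot,t)\big)=\int w(x,t)\,Hf_z\,\dd x .
\end{equation}
The difference quotient of $f_z$ is $f_z(x)f_z(x')$, so
\begin{equation}\label{eq:Hfz}
Hf_z=\p_x\frac{V'(x)-G(z)}{z-x}=\frac{y(z)}{(z-x)^2}-\p_x\frac{V'(z)-V'(x)}{z-x}.
\end{equation}
We obtain
\begin{equation}\label{eq:PDE}
\p_t\Psi=y(z)\,\p_z\Psi+P(z,t),\qquad P(z,t)=\int w(x,t)\,\p_x\frac{V'(z)-V'(x)}{z-x}\,\dd x .
\end{equation}
Here $P$ is a polynomial in $z$ of degree at most $m-1$, and its coefficient of $z^{m-1}$ is $v_0C_{xg}(t)$. The $z$ derivative of Eq.~\eqref{eq:PDE} is the linearized equation found in~\cite{MTW} by macroscopic fluctuation theory. We differ from that work in how we solve it.

\section{Exact solution by characteristics}\label{sec:char}

\subsection{The memory term}

Integrate Eq.~\eqref{eq:PDE} along the characteristic starting from $z$, then differentiate using $\p\zeta/\p z=y(\zeta)/y(z)$. For $g=f_{z'}$ and $t$ less than the lifetime of $\zeta$, the function $\gamma=C_{f_zf_{z'}}$ satisfies
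\begin{equation}\label{eq:memory}
\gamma(z,z';t)=\frac{y(\zeta(t))}{y(z)}\,\gamma(\zeta(t),z';0)-\int_0^t\frac{y(\zeta(r))}{y(z)}\,(\p_zP)(\zeta(r),t-r)\,\dd r .
\end{equation}
At short times the last term is $-t\,\p_zP(z,0)+o(t)$. For $S=[-a,a]$ the top coefficient of $P(z,0)$ is $v_0(z'/\sqrt{z'^2-a^2}-1)$, which is not zero. So Eq.~\eqref{eq:MTW} fails at first order in $t$ for every $n\geq4$.

In~\cite{MTW} this term is dropped on the grounds that the correlation decays as $z^{1-n}$ for $t>0$. However, its coefficient of $z^{-2}$ is the correlation $C_{xg}(t)$ with the trace, and this is continuous at $t=0$.

The discrepancy can also be checked directly. Equation~\eqref{eq:dirichlet} imposes $\p_t\gamma|_{t=0}=-(f_z',f_{z'}')$, whose coefficient of $z'^{-2}$ at large $z'$ is $G'(z)$. For $V=x^4/4$, Eqs.~\eqref{eq:MTW} and~\eqref{eq:BZ} give $G'(z)+a^2/2$ instead.

\subsection{Characteristics coming from infinity}

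We need to control the flow near $S$ and near infinity.

Choose $R$ large and $\eps$ small, so that the rectangle $|\re z|\leq R$, $|\im z|\leq\eps$ contains $S$ in its interior and $y$ points outward on its vertical sides. A characteristic can then enter it only through a horizontal side. Since $\im G/\im z<0$, inside the rectangle we have
\begin{equation}
\frac{\im y(z)}{\im z}\geq\frac{\im V'(z)}{\im z}\geq-s_0
\end{equation}
for some $s_0>0$. Every nonreal characteristic therefore satisfies
\begin{equation}\label{eq:dist}
\dist(\zeta(t),S)\geq K^{-1}\ee^{-s_0t},
\end{equation}
with $K$ depending on its starting point. In particular its lifetime $T$ is finite only if $\zeta(t)\to\infty$ as $t\to T$.

Near infinity the function
\begin{equation}
\tau(z)=\int_z^\infty\frac{\dd\zeta}{y(\zeta)}=\frac{1+O(1/z)}{mv_0z^m}
\end{equation}
is the $m$-th power of a local coordinate, and $\dd\tau(\zeta)/\dd t=-1$ along the flow. The characteristics that start from infinity are thus the $m$ solutions of $\tau(\zeta)=-t$:
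\begin{equation}\label{eq:sep}
\zeta_j(t)\simeq\ee^{i\pi(2j-1)/m}(mv_0t)^{-1/m}\qquad(t\to0).
\end{equation}
None of them is real, because $m$ is even.

Moreover, whenever $|\zeta(t_0)|$ exceeds a fixed large constant, we have $|\zeta(t)|^m\leq K/|\tau(\zeta(t_0))-(t-t_0)|$ for $|t-t_0|$ below a fixed small constant. For $k<m$, the integral of $|\zeta|^k$ over any time interval of length at most one is therefore uniformly bounded. Hence $I[\zeta^k]$ converges absolutely for $s>0$, on every characteristic.

\subsection{Closing the equation}

Denote Laplace transforms in time by a tilde. Equation~\eqref{eq:defC} gives $\int|w(x,t)|\,\dd x\leq K(1+t)$. So $\tilde\Psi$ and $\tilde P$ exist for $s>0$, and both $|\tilde\Psi(z,s)|$ and $|W_g(z)|$ are at most $K_s/\dist(z,S)$. Equation~\eqref{eq:PDE} becomes $s\tilde\Psi-y\,\p_z\tilde\Psi=W_g+\tilde P$. Along a characteristic it reads
\begin{equation}
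\frac{\dd}{\dd t}\big[\ee^{-st}\tilde\Psi(\zeta(t),s)\big]=-\ee^{-st}\big[W_g(\zeta(t))+\tilde P(\zeta(t),s)\big].
\end{equation}
For $s>s_0$ the bracket on the left tends to zero as $t\to T$. If $T=\infty$ this follows from Eq.~\eqref{eq:dist}, and if $T<\infty$ it follows from $\tilde\Psi(\infty,s)=0$. On $\zeta_j$ the bracket also vanishes at $t=0$. Writing $\tilde P=\sum_{k<m}\tilde P_kz^k$, we find
\begin{equation}\label{eq:closure}
\tilde\Psi(z,s)=I_z[W_g]+\sum_k\tilde P_k\,I_z[\zeta^k],\qquad 0=I_j[W_g]+\sum_kA_{jk}\tilde P_k .
\end{equation}
The second relation gives $m$ linear equations for the $m$ unknown coefficients. By Eq.~\eqref{eq:sep}, as $s\to\infty$,
\begin{equation}
A_{jk}\simeq\ee^{i\pi(2j-1)k/m}\,(mv_0)^{-k/m}\,\Gamma(1-k/m)\,s^{k/m-1}.
\end{equation}
After its columns are rescaled, $A$ tends to a Vandermonde matrix with distinct nodes. It is therefore invertible for large $s$, and eliminating the $\tilde P_k$ proves Eq.~\eqref{eq:res2}.

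The argument does not require knowing where the characteristics end. This is why it applies to any number of cuts and to critical potentials.

\section{The quartic potential}\label{sec:quartic}

Take $V=x^4/4+cx^2/2$. Then $P=zC_{xg}(t)+C_{x^2g}(t)$. For even $g$ the first coefficient vanishes by parity, so there is no memory term in Eq.~\eqref{eq:memory}. Pure transport is thus exact for the even observables of this potential.

For odd $g$ the second coefficient vanishes. The two characteristics from infinity are $\pm i\eta(t)$ with $\eta>0$, and Eq.~\eqref{eq:closure} reduces to
\begin{equation}\label{eq:ratio}
\tilde C_{xg}(s)=\frac{\int_0^\infty\ee^{-st}\,iW_g(i\eta(t))\,\dd t}{\int_0^\infty\ee^{-st}\,\eta(t)\,\dd t}.
\end{equation}

For $c\geq-\sqrt2$ we have $y=(z^2+b^2)\sqrt{z^2-a^2}$, with $3a^4+4ca^2=8$ and $b^2=c+a^2/2$. The variable $\psi=\sqrt{\eta^2+a^2}/\eta$ obeys
\begin{equation}\label{eq:riccati}
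\dot\psi=a^2+b^2-b^2\psi^2,\qquad\psi(0)=1 .
\end{equation}
For the trace, $W_x=z-\sqrt{z^2-a^2}$, so that $iW_x(i\eta)=(\psi-1)\eta$.

\subsection{The one-cut phase: all relaxation rates}

Let $b>0$ and set
\begin{equation}
\Omega=b\sqrt{a^2+b^2},\qquad\rho=\frac{\sqrt{a^2+b^2}-b}{\sqrt{a^2+b^2}+b},\qquad q=\ee^{-2\Omega t}.
\end{equation}
The solution of Eq.~\eqref{eq:riccati} is $\psi=\frac{1+\rho}{1-\rho}\,\frac{1-\rho q}{1+\rho q}$, which gives
\begin{equation}
\eta=b\,\frac{1+\rho q}{\sqrt{(1-q)(1-\rho^2q)}}=b\sum_{k\geq0}d_kq^k .
\end{equation}
The coefficients $d_k$ are positive and $O(k^{-1/2})$.

If $Hu=\omega u$, Eq.~\eqref{eq:Hfz} shows that $\Phi(z)=(f_z,u)$ satisfies $y\Phi'+\omega\Phi=1$ for odd $u$, or $y\Phi'+\omega\Phi=z$ for even $u$, after normalization. Infinity is an ordinary point of these equations, so $\Phi(\infty)=0$ selects one solution. It must be holomorphic at $\pm ib$.

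Conversely, suppose that it is. Then $\Phi$ is holomorphic on the complement of $S$. The equation is regular on the cut in the variable $\chi$, so the jump of $\Phi$ has the form $\mu u$ with $u$ smooth. By Eq.~\eqref{eq:Hfz}, $(f_z,Hu-\omega u)$ is a polynomial in $z$ that vanishes at infinity. Hence $Hu=\omega u$.

Now $q$ is a holomorphic coordinate at $ib$. Along $z=i\eta(t)$ the two solutions are
\begin{equation}
\frac{1-q^{\omega/2\Omega}}\omega\qquad\text{and}\qquad ib\sum_{k\geq0}d_k\,\frac{q^{\omega/2\Omega}-q^k}{2k\Omega-\omega}.
\end{equation}
The second contains a term $q^k\ln q$ when $\omega=2k\Omega$. The relaxation rates are therefore exactly $2\Omega,4\Omega,\ldots$ for even observables, and the roots of
\begin{equation}\label{eq:secular}
\sum_{k\geq0}\frac{d_k}{2k\Omega-\omega}=0
\end{equation}
for odd observables. Since $d_k>0$, there is exactly one root in each interval $(2k\Omega,2(k+1)\Omega)$, $k\geq0$. Equally spaced spectra for special potentials appear in the collective field treatment of the Marinari--Parisi model~\cite{RvT}. A rank-one perturbation of such a spectrum was used for a different planar model in~\cite{DMO}.

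The slowest mode is odd. The trial function $w=\sqrt{a^2-x^2}$ bounds its rate:
\begin{equation}
\omega_1\leq\frac{\cD(w)}{\int w^2\mu^{-1}\dd x}=\frac{\Omega+b^2}2<\Omega .
\end{equation}
For $V=x^4/4$ this gives $\omega_1\leq(\sqrt2+\sqrt{2/3})/2<1.12$. The rate $\sqrt3\,a^2=2\sqrt2$ obtained in~\cite{MTW} is the second one, $2\Omega$. The longest relaxation time is thus more than $2.5$ times the value found there.

\subsection{The critical point}

At $c=-\sqrt2$ we have $b=0$ and $a^2=2\sqrt2$. Then $\psi=1+a^2t$ and $\eta=a/\sqrt{\psi^2-1}$. Both integrals in Eq.~\eqref{eq:ratio} are modified Bessel functions, and
\begin{equation}\label{eq:bessel}
\tilde C_{xx}(s)=\frac{\mathrm{K}_1(s/a^2)}{\mathrm{K}_0(s/a^2)}-1 .
\end{equation}
By the spectral theorem this is the Stieltjes transform of a positive measure on $[0,\infty)$. There is no atom at the origin, since $s\tilde C_{xx}\to0$. We take the jump across the negative axis and use $\mathrm{I}_0(r)\mathrm{K}_1(r)+\mathrm{I}_1(r)\mathrm{K}_0(r)=1/r$. This gives, at all times,
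\begin{equation}
C_{xx}(t)=a^2\int_0^\infty\frac{\ee^{-a^2rt}}{\mathrm{K}_0(r)^2+\pi^2\,\mathrm{I}_0(r)^2}\,\frac{\dd r}r .
\end{equation}

As a check, the large $s$ expansion of Eq.~\eqref{eq:bessel} is $a^2/(2s)-1/s^2+2\sqrt2/s^3+\ldots$. The three coefficients match the static variance $a^2/2$, the normalization $(1,1)=1$, and $(1,H1)=\int V''\mu\,\dd x=2\sqrt2$. At long times $C_{xx}\simeq a^2/\ln t$, which is Eq.~\eqref{eq:reslog} with $w_x(0)=a/\pi$.

\subsection{The two-cut phase}

For $c<-\sqrt2$ the support is $a_-\leq|x|\leq a_+$, with $a_\pm^2=-c\pm\sqrt2$. Now $\dot\eta=-\eta\sqrt{(\eta^2+a_+^2)(\eta^2+a_-^2)}$, and Eq.~\eqref{eq:ratio} holds with
\begin{equation}
\frac1{\eta(t)^2}=\frac{a_+^2+a_-^2}{2a_+^2a_-^2}\big[\cosh(2a_+a_-t)-1\big]+\frac{\sinh(2a_+a_-t)}{a_+a_-}.
\end{equation}

\section{Long-time decay for an arbitrary potential}\label{sec:long}

By polarization we may take $g=f$ real. Equation~\eqref{eq:defC} gives $s\tilde C_{ff}(s)=\cD(w_f)-(f',(s+H)^{-1}f')$. The last term is the maximum over $w\in\cH$ of
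\begin{equation}
2\int f'w\,\dd x-\cD(w)-s\int_S\frac{w^2}\mu\,\dd x .
\end{equation}
Setting $w=w_f-v$ and using Eq.~\eqref{eq:wgweak}, we obtain
\begin{equation}\label{eq:var}
\Delta(s):=s\tilde C_{ff}(s)=\min_{v\in\cH}\Big[\cD(v)+s\int_S\frac{(w_f-v)^2}\mu\,\dd x\Big].
\end{equation}

The function $C_{ff}$ is nonincreasing, and its limit is $\Delta(0^+)\geq0$. We can therefore use Karamata's Tauberian theorem~\cite[Section XIII.5]{Feller}: if $\Delta(s)\simeq s^\theta B(1/s)$ as $s\to0$, with $0\leq\theta<1$ and $B$ slowly varying, then $C_{ff}(t)\simeq t^{-\theta}B(t)/\Gamma(1-\theta)$. When the leading amplitude vanishes we use instead the bound $C_{ff}(t)\leq\Delta(1/t)/(1-\ee^{-1})$.

It remains to evaluate Eq.~\eqref{eq:var}. Outside fixed neighborhoods of the singular points $w_f^2/\mu$ is bounded, so taking $v=0$ there costs $O(s)$. For pieces $v_i$ and $v_j$ supported near different singular points, $|\cD(v_i,v_j)|\leq K\|v_i\|_{L^1}\|v_j\|_{L^1}$.

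\subsection{No singular point}

Here $\Delta(s)=O(s)$, so $C_{ff}(\infty)=0$. Since $1/\mu\in L^{3/2}(S)$ and $\cH$ embeds compactly in $L^6(S)$, the operator $H$ has compact resolvent. Its eigenvalues $\omega_k$ are positive, because $\cD$ is positive definite on $\cH$. With orthonormal eigenfunctions $u_k$,
\begin{equation}
C_{fg}(t)=\sum_{k\geq1}\frac{\ee^{-\omega_kt}}{\omega_k}\,(f',u_k)(g',u_k).
\end{equation}
The rates are real and form a single sequence common to all observables. The damped oscillations and position-dependent rates inferred in~\cite{MTW} for degree eight therefore do not occur.

\subsection{Singular edges}\label{subsec:edge}

Consider an edge $e_j$ of order $k$, and put
\begin{equation}
\alpha=2k+\tfrac12,\qquad\nu=\alpha-1=\frac1{2\delta},\qquad r_j=(s/h_j)^{1/\nu}.
\end{equation}
Note that $s=o(r_j)$. Write $x=e_j\pm r_j\xi$, with $\xi>0$ inside $S$, and $v=\sqrt{r_j}\,\phi(\xi)$. The rescaled problem is governed by
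\begin{equation}\label{eq:local}
\cE(\phi)=\cD(\phi)+\pi\int_0^\infty\big(\sqrt\xi-\phi\big)^2\,\xi^{-\alpha}\,\dd\xi,\qquad\phi=0\text{ for }\xi<0 .
\end{equation}
\ref{app:edge} shows that its minimum is
\begin{equation}\label{eq:Ek}
E_k=\frac{\pi^2}4\,\nu^{-2\delta}\,\frac{\Gamma(1-2\delta)\,\Gamma(1+2\delta)}{\Gamma(1+\delta)^2},
\end{equation}
and that compactly supported $\phi$ come arbitrarily close to it.

For the upper bound, write $w_f=\kappa(x)|x-e_j|^{1/2}$ near the edge, with $\kappa$ smooth and $\kappa(e_j)=\kappa_j$. Take $v_j=\kappa(x)\sqrt{r_j}\,\phi(\xi)$ with $\phi$ compactly supported and $\cE(\phi)<\infty$. Then $\cD(v_j)=r_j[\kappa_j^2\cD(\phi)+o(1)]$. Dominated convergence applies to the second term of Eq.~\eqref{eq:var}, because $\xi^{1-\alpha}$ is integrable at infinity. The edge thus contributes $r_j[\kappa_j^2\cE(\phi)+o(1)]$.

If there is no singular interior point, we add these trial functions. Edges of lower order and cross terms contribute $o(s^{2\delta})$. Hence
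\begin{equation}\label{eq:edgebound}
\Delta(s)\leq E_k\sum_{j:\,k_j=k}\kappa_j^2\,r_j+o(s^{2\delta}).
\end{equation}

For the lower bound, let $v$ be the minimizer. Keep in Eq.~\eqref{eq:var} only the integrals over disjoint fixed neighborhoods of the edges of order $k$, with both variables of $\cD$ in the same neighborhood. By Eq.~\eqref{eq:edgebound}, the rescaled functions $\phi$ have bounded $H^{1/2}$ seminorm on every bounded interval. They also vanish on its negative part once $s$ is small. They are thus precompact in $L^2_{\rm loc}$, and along any sequence $s\to0$ a subsequence converges almost everywhere. By Fatou's lemma, each edge contributes at least $r_j[\kappa_j^2E_k+o(1)]$.

So Eq.~\eqref{eq:edgebound} is an equality. The Tauberian theorem with $\theta=2\delta$ gives Eq.~\eqref{eq:respow}.

\subsection{Singular interior points}

Put $L=\ln(1/s)$ and $\nu_j=2k_j-1$. We show that
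\begin{equation}\label{eq:Dlog}
\Delta(s)=\frac{\pi^2}L\Big[\sum_j\nu_j\,w_f(x_j)^2+o(1)\Big].
\end{equation}

For the upper bound, fix a small $\eps$ and let $\rho_j=(sL^2)^{1/\nu_j}$. Let $\vartheta_j(z)$ equal $1$ for $|z-x_j|\leq\rho_j$ and $0$ for $|z-x_j|\geq\eps$, and let it be affine in $\ln|z-x_j|$ in between. Take $v_j=w_f\vartheta_j$. Near $x_j$, the second term of Eq.~\eqref{eq:var} is $O(s\rho_j^{-\nu_j})=O(L^{-2})$.

Extend $v_j$ to the upper half-plane as $w_f(\re z)\,\vartheta_j(z)$. Its gradient differs from $w_f(x_j)\nabla\vartheta_j$ by $O(1/L)$ in $L^2$ norm, and the Dirichlet integral of $\vartheta_j$ is $\pi/\ln(\eps/\rho_j)$. Hence $\cD(v_j)\leq\pi^2\nu_jw_f(x_j)^2/L+o(1/L)$. Cross terms are $O(L^{-2})$. Singular edges, treated with the trial functions of Section~\ref{subsec:edge}, cost a positive power of $s$. This proves the upper bound in Eq.~\eqref{eq:Dlog}.

For the lower bound, let $v$ be the minimizer. Let $\varphi_j$ be the uniform probability density on $|x-x_j|\leq s^{1/\nu_j}$, so that $\int\varphi_j^2\mu\,\dd x\leq Ks$. The Cauchy--Schwarz inequality gives
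\begin{equation}
\Big|\int\varphi_j(w_f-v)\,\dd x\Big|^2\leq Ks\int_S\frac{(w_f-v)^2}\mu\,\dd x\leq K\Delta(s)\longrightarrow0 .
\end{equation}
Thus $\int\varphi_jv\,\dd x\to w_f(x_j)$. Let $\varphi_0$ be the uniform probability density on a fixed interval disjoint from $S$, and set
\begin{equation}
\varphi=\frac{\pi^2}L\sum_j\nu_j\,w_f(x_j)\,(\varphi_j-\varphi_0).
\end{equation}
Since $\int\varphi\,\dd x=0$, completing the square in Fourier space gives
\begin{equation}
\cD(v)\geq2\int\varphi v\,\dd x-\frac1{\pi^2}\iint\varphi(x)\varphi(x')\ln\frac1{|x-x'|}\,\dd x\,\dd x' .
\end{equation}
For $j\neq0$ the logarithmic self-energy of $\varphi_j$ is $L/\nu_j+O(1)$, and all other pairings are $O(1)$. The right-hand side is therefore $\pi^2L^{-1}\sum_j\nu_jw_f(x_j)^2+o(1/L)$. This proves Eq.~\eqref{eq:Dlog}, and the Tauberian theorem with $\theta=0$ gives Eq.~\eqref{eq:reslog}.

\section{Open directions}

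Our long-time laws are obtained by taking $N\to\infty$ first. At finite $N$ we expect the tails to be cut off when the lengths $s^{1/\nu}$ of Section~\ref{sec:long} reach the local level spacing. For the critical quartic potential this heuristic suggests a time of order $N^{1/3}$. We have not analyzed this crossover.

Equation~\eqref{eq:res1} determines the whole time dependence but leaves the constant $C^N_{fg}(0)-C_{fg}(0)$, which is a static quantity. It tends to zero for regular one-cut potentials, and with several regular cuts it comes from the filling numbers. We make no claim about it at critical potentials.

Finally, Section~\ref{sec:char} uses little more than the behavior of $y$ near the support and near infinity. It would be worth testing the same closure on Wishart and unitary matrix models, and on relaxation from a nonequilibrium state, where $y$ depends on time.

\appendix

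\section{The static response}\label{app:static}

We recall the classical solution of Eq.~\eqref{eq:wg}~\cite{Musk}. For real $g$, and with $\sqrt{\sigma(z)}\simeq z^\ell$ at infinity, set
\begin{equation}
W_g'(z)=\frac1{\sqrt{\sigma(z)}}\Big[\oint\frac{\dd\zeta}{2\pi i}\,\frac{g'(\zeta)\sqrt{\sigma(\zeta)}}{z-\zeta}+p(z)\Big].
\end{equation}
The contour runs counterclockwise close to the cuts and leaves $z$ outside. The real polynomial $p$ has degree at most $\ell-2$, and is zero if $\ell=1$. Thus $W_g'=O(z^{-2})$.

We fix $p$ by requiring that the period of $W_g'$ around each cut vanish. The periods sum to zero, so these are $\ell-1$ conditions. They have a unique solution, because a solution of the homogeneous system has a zero on each of the $\ell$ cuts and must vanish.

The primitive $W_g$ that vanishes at infinity is then single valued, and real on $\mathbb{R}\setminus S$. Moving the contour across $z$ shows that, near $S$, $W_g'-g'$ is a real analytic function divided by $\sqrt\sigma$. It follows that $w_g=-\pi^{-1}\im W_g(x+i0)$ equals $\sqrt{|\sigma|}$ times an analytic function on $S$. It also follows that $\pi|\p|w_g=\re W_g'=g'$ inside $S$, as required.

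For $S=[-a,a]$ put $x=a\cos\theta$. The Chebyshev polynomial $g=\cos k\theta$, $k\geq1$, has $W_g=\ee^{-k\chi}$ and $w_g=\pi^{-1}\sin k\theta$. In this basis $C_{fg}(0)$ is diagonal, with entries $k/2$. Inserting
\begin{equation}
f_z=\frac1{a\sinh\chi}\Big(1+2\sum_{k\geq1}\ee^{-k\chi}\cos k\theta\Big)
\end{equation}
gives Eq.~\eqref{eq:BZ}. For the trace, $w_x=\pi^{-1}\sqrt{a^2-x^2}$, so the amplitudes in Eqs.~\eqref{eq:reslog} and~\eqref{eq:respow} are then strictly positive.

\section{The edge constant}\label{app:edge}

We prove Eq.~\eqref{eq:Ek} by applying the method of Section~\ref{sec:char} to the local flow $\dot\zeta=\zeta^\alpha$.

The functional~\eqref{eq:local} is finite on a smooth truncation of $\sqrt\xi$. It has a minimizer $\phi$, by the compactness argument of Section~\ref{subsec:edge}. The minimizer satisfies
\begin{equation}\label{eq:EL}
|\p|\phi=\xi^{-\alpha}\big(\sqrt\xi-\phi\big)\qquad(\xi>0),
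\end{equation}
and is smooth for $\xi>0$ by elliptic regularity. Keeping in $\cD$ only pairs of points of opposite signs gives $\int_0^\infty\phi^2\,\dd\xi/\xi\leq\cD(\phi)$. We can therefore define, on the plane cut along the negative axis,
\begin{equation}
U(z)=\frac1\pi\int_0^\infty\phi(\xi)\Big[\frac1{z+\xi}-\frac1{1+\xi}\Big]\dd\xi,\qquad Y=\sqrt z+U,\qquad\Pi=Y-z^\alpha Y' .
\end{equation}
At $z=-\xi+i0$ we have $\im Y=\sqrt\xi-\phi$, $\re Y'=|\p|\phi$ and $z^\alpha=i\xi^\alpha$. By Eq.~\eqref{eq:EL}, $\Pi$ is real on the cut. It thus extends holomorphically to $z\neq0$.

Let $d(z)$ be the distance from $z$ to the cut. The Cauchy--Schwarz inequality gives $|U'(z)|\leq K|z|/d(z)^2$, and so
\begin{equation}
|\Pi(z)|\leq K\big(1+\big|\ln|z|\big|+|z|^{2k}\big)\,\frac{|z|^2}{d(z)^2}.
\end{equation}
The mean value inequality for the subharmonic function $\ln|\Pi|$, on discs of radius $|z|/2$, removes the last factor. Hence $\Pi=\sum_{l\leq2k}\Pi_lz^l$ is a polynomial. Its behavior on the positive axis gives $\Pi_{2k}=-1/2$.

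In the variable $z^{-1/2}$, the relation defining $\Pi$ is a linear differential equation for $U$ with no singularity at the origin. There is thus a convergent expansion
\begin{equation}\label{eq:Uexp}
U=c_0+c_1z^{-1/2}+\ldots,\qquad c_1=2\Pi_{2k-1},
\end{equation}
with real coefficients. In particular $\phi=O(\xi^{-1/2})$ and $\phi'=O(\xi^{-3/2})$ at infinity. Smooth truncations of $\phi$ therefore approach the minimum of $\cE$.

The cut plane contains $2k$ characteristics coming from infinity:
\begin{equation}
\zeta_j(t)=\varpi_j\,(\nu t)^{-1/\nu},\qquad\varpi_j=\ee^{i\pi j/\nu},\qquad j=\pm1,\pm3,\ldots,\pm(2k-1).
\end{equation}
Along each of them, $\ee^{-t}Y(\zeta_j(t))=\int_t^\infty\ee^{-r}\,\Pi(\zeta_j(r))\,\dd r$. As $t\to0$, each side is a multiple of $t^{-\delta}$, plus a constant, plus $o(1)$. Equating the constants gives
\begin{equation}
c_0=\sum_{l=0}^{2k}\Pi_l\,\nu^{-l/\nu}\,\Gamma(1-l/\nu)\,\varpi_j^{\,l}.
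\end{equation}
This is a polynomial equation of degree $2k$ whose roots are the $2k$ distinct numbers $\varpi_j$. Since $2k/\nu=1+\delta$, their sum is $\sin(2k\pi/\nu)/\sin(\pi/\nu)=-1/(2\cos\pi\delta)$. Since also $(2k-1)/\nu=1-\delta$, the two leading coefficients give the same sum as $c_1\nu^{2\delta}\,\Gamma(\delta)/\Gamma(-\delta)$. Therefore
\begin{equation}\label{eq:c1}
c_1=\frac{\nu^{-2\delta}\,\Gamma(1-\delta)}{2\cos(\pi\delta)\,\Gamma(1+\delta)}.
\end{equation}

It remains to relate $E_k$ to $c_1$. The function $-\im U$ is the harmonic extension of $\phi(-x)$, so $\cD(\phi)=\pi\iint_{\im z>0}|U'|^2$. This integral is finite, so there is a sequence $\eps\to0$ along which $\eps^2\int_0^\pi|U'(\eps\ee^{i\theta})|^2\,\dd\theta\to0$.

Apply Green's formula on the half-annulus $\eps<|z|<R$. The small arc drops out along this sequence, because $\im U$ vanishes on the positive axis. The large arc drops out by Eq.~\eqref{eq:Uexp}. We get $\cD(\phi)=\pi\lim\int_\eps^\infty\phi\,|\p|\phi\,\dd\xi$. Adding the second term of $\cE$ and using Eq.~\eqref{eq:EL},
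\begin{equation}
E_k=\pi\lim_{\eps\to0}\int_\eps^\infty\sqrt\xi\;|\p|\phi\,\dd\xi .
\end{equation}
The integrand is $\im(\sqrt z\,U')$ on the upper side of the cut. Apply Cauchy's theorem to $\sqrt z\,U'$ on the same half-annulus. The positive axis contributes a real number, the small arc tends to zero, and the large arc tends to $-i\pi c_1/2$. Hence $E_k=\pi^2c_1/2$. Equation~\eqref{eq:c1} and the reflection formula for $\Gamma$ then give Eq.~\eqref{eq:Ek}.

\end{document}
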